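# Learning to Price Many Products with Limited Supply

Claude

*Autonomous unpublished manuscript*

## Abstract

Motivated by sellers who price several substitutes that draw on shared inventory, we study dynamic pricing of $d$ products when values come from an unknown and arbitrary joint distribution and only purchases are observed. For this setting, Badanidiyuru, Kleinberg and Slivkins (2018) left open how much revenue is lost by restricting prices to a grid. We show that a grid of mesh $\delta$ loses $O_d(\delta)$ per unit sold, even with arbitrary valuations over bundles. The proof uses the linear-additive discount of Balcan, Pagare and Singh (2026), with shadow prices in the role of production costs. For unit-demand buyers, we then obtain regret $\widetilde O(T^{3/4})$ for every fixed $d$, whereas the exponent of grid-based bandit methods tends to one. Finally, we prove a lower bound of $\widetilde\Omega(T^{3/4-1/(4k)})$ for $2k+1$ products. Hence $3/4$ is the best exponent valid for all $d$, and the single-product rate $T^{2/3}$ is unattainable with nine or more products.

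## 1 Introduction

Most sellers learn about demand by changing prices and watching what sells. A hotel that raises the price of one room type loses some guests and moves others to different rooms, which are themselves in limited supply. It sees the bookings, but never what the guests would have paid.

For a single product, this problem is well understood. The optimal regret over $T$ buyers is of order $T^{2/3}$, with no assumption on the value distribution (Kleinberg and Leighton, 2003; Babaioff et al., 2015). One rounds prices down to a grid, which loses no sales, and treats the grid points as the arms of a bandit.

With several products, both steps run into trouble. An arbitrarily small price change can move every buyer to another product, whose stock may be nearly exhausted. It is therefore unclear whether a grid contains good prices at all. Badanidiyuru et al. (2018) bound the loss when one product or bundle is offered at a time, and leave open the case of several products offered together (see also Slivkins, 2019, Chapter 10). Moreover, the grid has $\delta^{-d}$ points. Even when rounding is harmless, treating them as unrelated arms gives regret $T^{(d+1)/(d+2)}$.

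We address both obstacles with ideas that Balcan et al. (2026) developed for joint menu and information design. They order menu items by the seller's margin and give each successive item one more step of discount, so that buyers only switch to more profitable items. They also write off signals that are too rare to estimate. Our contributions, summarized in Table 1, are as follows.

| Question | Earlier bound | This paper |
|---|---|---|
| Loss from a grid of mesh $\delta$, limited supply | open for several products on offer | $O_d(\delta)$ per unit sold |
| Regret, arbitrary bundles, $B$ units per product | $\widetilde O(B^{2/3})$ for $d=1$ | $\widetilde O(B^{(d+1)/(d+2)})$ |
| Regret, unit demand | $\widetilde O(T^{(d+1)/(d+2)})$, given Lipschitz demand or unlimited supply | $\widetilde O(T^{3/4})$ |
| Lower bound, unit demand, $d\ge 2k+1$ | $\Omega(T^{2/3})$ | $\widetilde\Omega(T^{3/4-1/(4k)})$ |

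*Table 1: Our results for a fixed number $d$ of products. None of them assumes anything about the value distribution beyond boundedness.*

1. We bound the discretization error under inventory constraints, both for unit-demand buyers (Theorem 1) and for arbitrary valuations over bundles (Theorem 2).
2. For unit-demand buyers and any network of resources, we give an algorithm with regret $\widetilde O(T^{3/4})$ (Theorem 3). The dimension enters only through the logarithmic factor.
3. We show that no smaller exponent holds for all $d$, even with unlimited supply (Theorem 4). This is the most technical part of the paper.

### 1.1 Related Work

In revenue management, Besbes and Zeevi (2012) study pricing on a resource network with unknown Lipschitz demand and obtain regret $\widetilde O(T^{(d+2)/(d+3)})$. Under smoothness and concavity assumptions, regret $\widetilde O(\sqrt T)$ is possible (Miao and Wang, 2021). We assume neither continuity nor concavity, and use only the fact that buyers maximize utility.

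In learning theory, Paes Leme et al. (2023) show that $\widetilde\Theta(\varepsilon^{-3})$ posted prices are needed to find an $\varepsilon$-optimal price for one product. Teng and Wang (2025) treat a unit-demand buyer with independent values. Dai et al. (2026) show that small menus of lotteries make single-product feedback much more informative; our seller posts only prices. Discounts that grow with the price go back to an argument attributed to Nisan (see Balcan et al., 2008). For the linear-additive form, Balcan et al. (2026) cite Li et al. (2025).

The closest work on the statistical side is Castiglioni et al. (2026). They learn a multivariate CDF on a grid from $\widetilde O(\varepsilon^{-3})$ one-bit queries, and apply this to fixed-price mechanisms in small markets. Our Lemma 3 is an estimate of the same kind, and we do not claim it as new. We prove it by a search for heavy dyadic boxes, as in the streaming literature (Cormode et al., 2003). What we add to the upper bound is the reduction from buyer choice to such queries and the treatment of inventory. Our lower bound combines the hidden-bump argument of Kleinberg and Leighton (2003) with the sparse-grid decomposition of Smolyak (1963).

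## 2 Problem Setup and Preliminaries

There are $d$ products and $m\ge0$ resources. A sale of product $j$ uses $A_{ij}\in\{0,1\}$ units of resource $i$, whose initial inventory is $B_i$. The case $m=0$ is unlimited supply.

In each of $T\ge2$ rounds, the seller posts prices $p\in[0,1]^d$. A buyer then draws values $v\in[0,1]^d$ from an unknown distribution $F$, independently of the past. Option $0$ is to buy nothing, with $v_0=p_0=0$. The buyer selects the option of smallest index among those maximizing $v_j-p_j$, and the seller observes only this choice. A product priced at $1$ is never bought, and we call it *closed*. The seller must close every product that needs an exhausted resource.

Let $D_j(p)$ be the probability that product $j$ is bought at prices $p$. The benchmark is the fluid program over distributions $\pi$ on price vectors:

$$\mathrm{OPT}(B)=\sup_{\pi}\Big\{\,T\,\mathbb E_\pi[p\cdot D(p)]\;:\;T\,A\,\mathbb E_\pi[D(p)]\le B\Big\}.$$

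This bounds the expected revenue of every policy, including one that knows $F$: take $\pi$ to be the law of the prices in a uniformly random round. *Regret* is $\mathrm{OPT}(B)$ minus expected revenue. When $m=0$, the benchmark is simply the revenue of the best fixed prices. The notation $\widetilde O,\widetilde\Omega$ treats $d$ and $m$ as constants and hides powers of $\log T$.

For $1/\delta\in\mathbb N$, let $G_\delta=\{0,\delta,\dots,1\}^d$, and let $\mathrm{OPT}_\delta(B)$ be the same program with $\pi$ supported on $G_\delta$. For a cost vector $c$, write $g_c(p)=(p-c)\cdot D(p)$ for the expected margin. Linear programming duality gives

$$\mathrm{OPT}_\delta(B)=\min_{\lambda\ge0}\Big\{\lambda\cdot B+T\max_{p\in G_\delta}g_{A^\top\lambda}(p)\Big\}.\tag{1}$$

Also, every $\pi$ feasible for $\mathrm{OPT}(B)$ and every $\lambda\ge0$ satisfy

$$T\,\mathbb E_\pi[p\cdot D(p)]\le\lambda\cdot B+T\,\mathbb E_\pi[g_{A^\top\lambda}(p)].\tag{2}$$

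## 3 Discretization with Limited Supply

We do not try to preserve consumption when rounding prices. By (1), it is enough to preserve the margin for each cost vector separately, and the rounding may depend on that vector. Algorithm 1 does this. It is used only in the analysis.

> **Algorithm 1: Discounting by Margin Rank**
>
> **Input:** prices $p$, costs $c\ge0$, mesh $\delta$.
> 1. Close every product with $p_j-c_j\le d\delta$.
> 2. Rank the remaining products $1,2,\dots$ in increasing order of $p_j-c_j$.
> 3. If product $j$ has rank $r$, set $\tilde p_j=\delta\lfloor p_j/\delta\rfloor-(r-1)\delta$.
>
> **Output:** $\tilde p\in G_\delta$.

**Lemma 1.** *The output of Algorithm 1 satisfies $g_c(\tilde p)\ge g_c(p)-d\delta\,\|D(p)\|_1$.*

*Proof.* The product of rank $r$ receives a discount in $[(r-1)\delta,r\delta)$. So every ranked product keeps a positive margin, and in particular a positive price.

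Fix a buyer who chooses $j$ at $p$. If $j$ is unranked, her old margin was at most $d\delta\,\mathbf 1\{j\ne0\}$, and her new margin is nonnegative. If $j$ is ranked, its discount is at least that of option $0$ and of every lower-ranked product, so she still prefers $j$ to all of these. Her new choice thus has rank at least that of $j$, and margin at least $p_j-c_j-d\delta$. Take expectations. ∎

**Theorem 1.** *For unit-demand buyers and all $0\le B'\le B$,*

$$\mathrm{OPT}(B)\le\mathrm{OPT}_\delta(B')+d\delta T+\|B-B'\|_1 .$$

*If every product uses some resource, $d\delta T$ may be replaced by $d\delta\min\{T,\|B\|_1\}$.*

The approach extends to buyers who purchase bundles. In this variant, each product has its own inventory, so $A$ is the identity. A buyer has a random valuation on subsets of $[d]$, with $v(\emptyset)=0$ and $v(S\cup\{j\})\le v(S)+1$. She buys a set maximizing $v(S)-\sum_{j\in S}p_j$, breaking ties by a fixed order in which smaller sets come first. Now $D_j(p)$ is the probability that $j$ belongs to this set.

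**Theorem 2.** *For each $d$ there is a constant $C_d$ such that, for every distribution of bundle valuations,*

$$\mathrm{OPT}(B)\le\mathrm{OPT}_\delta(B)+C_d\,\delta\,\|B\|_1 .$$

*If every product has $B_1\le T$ units, regret $\widetilde O(B_1^{(d+1)/(d+2)})$ is achievable.*

Both theorems are proved in Appendix A. Linear dependence on $\delta$ is necessary: a single product whose value lies on the grid already loses $\delta$ per sale.

## 4 Regret with Unit-Demand Buyers

### 4.1 Orthant Description of Choices

Let $\delta=1/N$, where $N$ is a power of two, and fix a product $j$. For each option $i\ne j$, including $i=0$, let $Z'_i$ be the largest integer $a$ such that the buyer prefers $j$ to $i$ when $p_j-p_i=a/N$. Put $Z_i=\min\{Z_i',Z_0'\}$. Then $Z$ is a random vector in $\mathbb Z^d$ with $Z_i\le Z_0\le N-1$.

**Lemma 2.** *For $p\in G_\delta$, product $j$ is bought exactly when $Z_i\ge N(p_j-p_i)$ for all $i\ne j$. Conversely, for every integer vector $a\in[0,N]\times[-N,N]^{d-1}$, whose first coordinate corresponds to option $0$, there is a $p\in G_\delta$ at which $j$ is bought exactly when $Z\ge a$.*

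*Proof.* The first claim holds with $Z'$ in place of $Z$ by definition, for all nonnegative prices in $\delta\mathbb Z^d$. Truncation at $Z_0'$ changes nothing, because $p_j-p_i\le p_j$.

For the second claim, let $a^*=\max_i a_i$, and set $p_j=a^*/N$ and $p_i=(a^*-a_i)/N\ge0$. Then $j$ is bought exactly when $Z_0\ge a^*$ and $Z_i\ge a_i$ for all other $i$. Since $Z_0\ge Z_i$, this is the event $Z\ge a$. Lowering any price above $1$ to $1$ changes no choice. ∎

A *dyadic box* is a product of intervals obtained by repeatedly halving the sides of $\Omega=[0,N)\times[-N,N)^{d-1}$, down to length one. Its *children* arise by halving one side. The probability that $Z$ lies in a box is a signed sum of $2^d$ orthant probabilities, one per corner. By Lemma 2, each can be estimated by posting prices.

### 4.2 Key Ingredients in the Algorithm

There are about $N^d$ dyadic boxes, but boxes of the same shape are disjoint. Hence only $\widetilde O(1/\tau)$ of them have probability above $\tau$. We find these by a top-down search and write off the rest. The error stays small because an orthant is a union of polylogarithmically many boxes. Theorem 1 then lets us set aside a reserve of inventory, which pays for exploration and estimation error.

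Let $\tau=T^{-1/4}$, and let $N$ be the power of two in $[T^{1/4},2T^{1/4})$. Set

$$\Lambda=(2+\log_2N)^d,\qquad \eta=2\Lambda\tau,\qquad H=\lceil5d\Lambda/\tau\rceil,\qquad n_0=\lceil4^{d+1}\tau^{-2}\ln 2T\rceil,$$

$$T_0=d\,2^dHn_0,\qquad b=T_0+2d\eta T+\sqrt{T\ln T}.$$

> **Algorithm 2: Pricing via Heavy Boxes**
>
> 1. Let $B_i'=\max\{B_i-b,0\}$. Permanently close, and from now on ignore, every product that uses a resource with $B'_i=0$.
> 2. For each remaining product $j$, examine $\Omega$. To examine a box, estimate its probability using $n_0$ fresh buyers per corner. If the estimate exceeds $\tau$, examine each child that has not yet been examined. Stop after at most $H$ boxes.
> 3. Give every unexamined box the estimate $0$. Define $\widehat D_j(p)$ by summing the estimates over a partition of the orthant in Lemma 2 into at most $\Lambda$ dyadic boxes.
> 4. Find a distribution $\hat\pi$ on the grid that maximizes $\mathbb E_{\hat\pi}[p\cdot\widehat D(p)]$ subject to $TA\,\mathbb E_{\hat\pi}[\widehat D(p)]\le B'+d\eta T\,\mathbf 1$. If there is none, close all products.
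> 5. In each remaining round, post an independent draw from $\hat\pi$, closing products when inventory requires it.

**Theorem 3.** *There is an absolute constant $C$ such that, for every $F$, $A$ and $B$, Algorithm 2 has regret at most $(m+1)\,T^{3/4}(C\log T)^{d+1}$.*

The proof is in Appendix B.

## 5 Lower Bound on Regret

Algorithm 2 explores at prices that may be far from optimal. For one product this is wasteful, since one can learn at nearly optimal prices. For many products, the exponent it achieves cannot be improved uniformly in $d$.

**Theorem 4.** *Let $k\ge2$ and $d\ge2k+1$, and let supply be unlimited. There is a $c_k>0$ such that, for all large $T$ and every policy, some distribution of unit-demand buyers forces regret at least*

$$c_k\,T^{3/4-1/(4k)}/(\log T)^{2k+1}.$$

In particular, if $\alpha_d$ is the infimum of the achievable regret exponents for $d$ products, then $\alpha_d\to3/4$, and $\alpha_d>2/3$ for $d\ge9$.

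### 5.1 Key Ingredients in the Analysis

We preview the construction, ignoring factors of $T^{O(1/k)}$. The full proof is in Appendix C.

Let $K\approx T^{1/4}$. We hide a revenue bump of height about $1/K$ in one of $K^2$ places. Each nearly optimal price vector tests only one place, so searching with such prices takes $K^4\approx T$ rounds. Any other price vector is costly and tests only a $1/K$ fraction of the places, so searching with those takes $K^3\approx T^{3/4}$ rounds.

The difficulty is that the base distribution cannot put mass $1/K$ on each of $K^2$ types, so the bump cannot be made by moving existing buyers. We must add new buyers, and their purchases elsewhere could give the location away. We hide these purchases with pairs of *control* products, whose prices must move in opposite directions at nearly optimal prices. There, a buyer can be split into several buyers who want the main product on complementary sets of prices, and the split is undetectable. A sparse-grid expansion then cancels most of what is visible at other prices.

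## 6 Conclusion

Discounting by margin rank, applied at the shadow prices of inventory, shows that a uniform grid suffices for multi-product pricing with limited supply. For unit-demand buyers, the optimal regret exponent never exceeds $3/4$ and converges to it as the number of products grows.

We do not determine the exponent for an individual $d\ge2$. For $d\ge5$ it lies between $\max\{2/3,\ 3/4-1/(4\lfloor(d-1)/2\rfloor)\}$ and $3/4$. Our logarithmic factor grows exponentially with $d$. We also do not know whether bundle valuations admit an exponent bounded away from one.

# Appendix

Appendix A proves the discretization bounds, Appendix B the regret upper bound, and Appendix C the lower bound.

## A Discretization with Limited Supply

### A.1 Proof of Theorem 1

Let $\lambda$ attain the minimum in (1) for the inventory $B'$. Put $\lambda'_i=\min\{\lambda_i,1\}$ and $c=A^\top\lambda'$. A product that uses a resource with $\lambda_i\ge1$ has $c_j\ge1$, so Algorithm 1 closes it. Hence $g_c(\tilde p)=g_{A^\top\lambda}(\tilde p)$ for every $p$. Moreover, $\lambda'\cdot B\le\lambda\cdot B'+\|B-B'\|_1$.

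Apply (2) with $\lambda'$, followed by Lemma 1. Every feasible $\pi$ satisfies

$$T\,\mathbb E_\pi[p\cdot D(p)]\le\lambda\cdot B'+\|B-B'\|_1+T\max_{q\in G_\delta}g_{A^\top\lambda}(q)+d\delta\,T\,\mathbb E_\pi\|D(p)\|_1 .$$

The first and third terms sum to $\mathrm{OPT}_\delta(B')$. The quantity $T\,\mathbb E_\pi\|D(p)\|_1$ is at most $T$. If every product uses a resource, feasibility also bounds it by $\|B\|_1$. ∎

### A.2 Proof of Theorem 2

For a vector $x$, write $x(S)=\sum_{j\in S}x_j$. For every $w\in\mathbb R^d$ there is a $z\in\mathbb Z^d$ with

$$\operatorname{sign}(z\cdot e)=\operatorname{sign}(w\cdot e)\quad\text{for all }e\in\{-1,0,1\}^d,$$

because these conditions form a feasible homogeneous system with rational coefficients. There are finitely many sign patterns, so we may take $\|z\|_\infty\le\Gamma$ for a constant $\Gamma$ depending only on $d$. The vector $z$ will replace the ranks in Algorithm 1.

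Let $\lambda$ attain the minimum in (1). Put $\theta=(d\Gamma+1)\delta$ and $c=\lambda+2\theta\mathbf 1$. Given $p$, let $w$ be the vector $p-c$ with all entries of absolute value at most $\theta$ set to zero. Choose $z$ for this $w$, and define

$$\tilde p_j=\delta\lfloor p_j/\delta\rfloor-d\delta z_j .$$

Then $|p_j-\tilde p_j|\le\theta$. If $z_j>0$, then $w_j>0$ and so $p_j>\theta$. Thus $\tilde p\ge0$. Products priced at $1$ or more are never bought, so capping $\tilde p$ at $1$ gives a point of $G_\delta$ with the same purchases.

Suppose a buyer chooses $S$ at $p$ and $\tilde S$ at $\tilde p$. If $w(S)>w(\tilde S)$, then $z(S)\ge z(\tilde S)+1$. Rounding down contributes less than $d\delta$ to the discount on any bundle, so $S$ would receive a strictly larger discount than $\tilde S$. This contradicts the choice of $\tilde S$. Hence $w(\tilde S)\ge w(S)$, and

$$(\tilde p-\lambda)(\tilde S)=(\tilde p-c)(\tilde S)+2\theta|\tilde S|\ \ge\ w(\tilde S)\ \ge\ w(S)\ \ge\ (p-\lambda)(S)-3\theta|S|.$$

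Taking expectations gives $g_\lambda(\tilde p)\ge g_\lambda(p)-3\theta\|D(p)\|_1$. By (1), (2) and feasibility, $\mathrm{OPT}(B)\le\mathrm{OPT}_\delta(B)+3\theta\|B\|_1$.

For the regret bound, we use the main theorem of Badanidiyuru et al. (2018). Suppose there are $J$ arms, one of which does nothing, with rewards and consumptions in $[0,1]$, budgets at least $B_1$, and fluid value $V$. Their algorithm earns in expectation at least

$$V-\widetilde O\big(\sqrt{JV}+V\sqrt{J/B_1}+J\big).$$

Take the arms to be $G_\delta$ and divide revenue by $d$. Then $J=(1+1/\delta)^d$ and $V\le B_1$. Choosing $1/\delta=\lceil B_1^{1/(d+2)}\rceil$ proves the claim. ∎

## B Regret with Unit-Demand Buyers

Since $\Lambda\le(C\log T)^d$, both $T_0$ and $b$ are at most $T^{3/4}(C\log T)^{d+1}$ for a suitable absolute constant $C$. We may assume $T_0<T$, as otherwise Theorem 3 is trivial. Step 2 lasts at most $T_0$ rounds. Every resource it uses has more than $T_0$ units, so none runs out during this step.

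**Lemma 3.** *With probability at least $1-1/T$, we have $|\widehat D_j(p)-D_j(p)|\le\eta$ for all remaining products $j$ and all grid prices $p$.*

*Proof.* Condition on the past. By Hoeffding's inequality, a corner estimate errs by more than $\tau2^{-d-1}$ with probability at most $2(2T)^{-2}$. There are at most $T$ such estimates. So with probability at least $1-1/T$, every examined box is estimated within $\tau/2$. Assume this event.

A box whose children are examined has probability more than $\tau/2$. There are at most $\Lambda$ shapes, and boxes of one shape are disjoint, so there are at most $2\Lambda/\tau$ such boxes. Each has at most $2d$ children. The search therefore needs at most $1+4d\Lambda/\tau\le H$ examinations and is never cut short.

An unexamined box is contained in an examined box whose estimate is at most $\tau$. Its probability is thus at most $3\tau/2$, so every box, examined or not, is estimated within $3\tau/2$.

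Finally, since $Z_i<N$, the event $Z\ge a$ is the event $Z\in\prod_i[a_i,N)$. Each factor is a disjoint union of at most $2+\log_2N$ dyadic intervals, which gives the partition required in step 3. The total error is at most $3\Lambda\tau/2\le\eta$. ∎

### B.1 Proof of Theorem 3

Condition on an exploration history for which Lemma 3 holds. Let $\pi^*$ attain $\mathrm{OPT}_\delta(B')$. A product that uses a resource with $B_i'=0$ has zero demand on the support of $\pi^*$. Closing it almost surely changes no choice, so we may assume $\pi^*$ closes it.

By Lemma 3, $\pi^*$ is feasible in step 4. Applying the lemma again,

$$T\,\mathbb E_{\hat\pi}[p\cdot D(p)]\ge\mathrm{OPT}_\delta(B')-2d\eta T,\qquad TA\,\mathbb E_{\hat\pi}[D(p)]\le B'+2d\eta T\,\mathbf 1 .$$

Consider running step 5 without regard to inventory, and fix a resource with $B_i'>0$. By Hoeffding's inequality, except with probability $T^{-2}$, its consumption is less than

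$$B_i'+2d\eta T+\sqrt{T\ln T}=B_i-T_0 .$$

So the actual run coincides with the unconstrained one, except with probability $mT^{-2}$.

Combining this with Theorem 1 and $\|B-B'\|_1\le mb$, the regret is at most

$$d\delta T+mb+2d\eta T+T_0+1+m/T .$$

This is at most $(m+1)T^{3/4}(C\log T)^{d+1}$ after enlarging $C$. ∎

## C Lower Bound on Regret

Additional products can be given value zero, so let $d=2k+1$. We rescale values and prices to $[0,20]$, which changes regret by a constant factor. Below, $c$ and $C$ are positive constants depending only on $k$, and $T$ is large.

Let $n=2^\ell$ be the largest power of two with $n^{4k}\le T$. Put

$$L=k\ell,\qquad K=n^k=2^L,\qquad \rho=\frac1{100kn}.$$

We describe buyer populations by finite measures and normalize at the end.

There is a main product $\star$, and there are controls $i^+$ and $i^-$ for $i\in[k]$. Let $Y=\{\frac1{2n},\frac3{2n},\dots,1-\frac1{2n}\}^k$. For $y\in Y$ and $\sigma\in[1,1+\rho]$, define the price vector $q(y,\sigma)$ by

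$$q_\star=10/\sigma,\qquad q_{i^+}=3+y_i,\qquad q_{i^-}=2-y_i .$$

Let $Q$ be the set of these vectors, and let $\mathcal N$ be the set of prices within $\ell_\infty$-distance $\rho$ of $Q$. Each $p\in\mathcal N$ is close to a unique $y$, which we call its *label*.

### C.1 A Population that Penalizes Prices outside $\mathcal N$

**Lemma 4.** *Let $1/2<t_1\le20$ and $G\ge1$. Let $f$ be a function on $[1/2,t_1]$ whose absolute value and Lipschitz constant are at most $G$. There is a measure $\gamma$ on $(1/2,t_1]$, of mass at most $46G$, such that*

$$t\,\gamma((t,t_1])=22G+f(t)\qquad\text{for } t\in[1/2,t_1).$$

*Its only atom is at $t_1$ and has mass at least $G$.*

*Proof.* The function $(22G+f(t))/t$ is continuous and lies between $G$ and $46G$. It is decreasing, because $tf'(t)-22G-f(t)<0$ almost everywhere. Take it as the tail of $\gamma$. ∎

**Lemma 5.** *There is a population $\mu_{\rm pen}$ of mass at most $C$ with the following properties.*

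*(a) Its revenue is maximized at every point of $Q$, and is at least $c/n^2$ below the maximum outside $\mathcal N$.*

*(b) At all prices, option $0$ and each product priced below $20$ are chosen by mass at least $c$.*

*Proof.* Include a unit mass of buyers whose values are all zero. For each product $j$, let $P_j\subseteq[1,10]$ be the projection of $Q$ onto coordinate $j$. Include *anchor* buyers who value only $j$, with values given by Lemma 4 for $t_1=G=20$ and $f(t)=-\operatorname{dist}(t,P_j)$. Their revenue is maximal on $P_j$, and at any price in $[0,20]$ it falls short by at least $\min\{\operatorname{dist}(p_j,P_j),1/2\}$. The zero buyers and the atoms at $20$ give (b).

Next fix a pair of controls and write $p_+,p_-$ for their prices. Let $\gamma$ be the measure from Lemma 4 for $f(t)=t^2$ and $t_1=4$. Include buyers with $v_{i^-}=10$, $v_{i^+}=10+x$ and all other values zero, where $x$ is distributed according to $\gamma$. On the rectangle

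$$\mathcal B=[2.75,4.25]\times[0.75,2.25],$$

they buy $i^+$ if $x>p_+-p_-$ and $i^-$ if $x<p_+-p_-$. Their revenue there is $\|\gamma\|\,p_-+(p_+-p_-)^2$, up to an additive constant.

Using Lemma 4 with $t_1=20$, also include buyers who value only $i^+$, with $f(t)=10t-2t^2$, and buyers who value only $i^-$, with $f(t)=10t-2t^2-\|\gamma\|t$. On $\mathcal B$, the three groups together yield a constant minus $(p_++p_--5)^2$. Multiply their mass by an absolute constant $\kappa>0$, small enough that their revenue never exceeds $1/8$.

Now compare the revenue of these groups and the pair's two anchors with its value on $Q$.

- Outside $\mathcal B$, one anchor loses at least $1/4$, so the net loss is at least $1/8$.
- Inside $\mathcal B$, the loss is that of the anchors plus $\kappa(p_++p_--5)^2$.

So every point of $Q$ is a maximizer. If $p\notin\mathcal N$, then either $\operatorname{dist}(p_j,P_j)>\rho$ for some $j$, or some pair has $|p_++p_--5|\ge1/n-2\rho\ge1/(2n)$. In both cases the loss is at least $c/n^2$. ∎

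### C.2 A Population with Flat Revenue

A *window* is an interval $[a,b]$ with $a\le b$ in $\{0,1/n,\dots,1\}$. A *box* $w$ is a $k$-tuple of windows $[a_i,b_i]$. Number the controls $1,\dots,2k$, and give control $j$ the offset $o_j=j/(8kn)$. Define

$$v^w_\star=10,\qquad v^w_{i^+}=3+a_i+o_{i^+},\qquad v^w_{i^-}=2-b_i+o_{i^-}.$$

For $s\in[0,3]$, the *type* $(w,s)$ has values $v^w/\max\{s,1/2\}$. When $s\ge1/2$, it chooses at prices $p$ what $v^w$ chooses at prices $sp$. Let $S=[1,1+\rho)$.

**Lemma 6.** *Fix a box $w$.*

*(a) The population of types $(w,s)$, with $s$ distributed by Lebesgue measure on $[0,3]$, yields revenue at most $10$ at all prices, and exactly $10$ on $Q$.*

*(b) Let $p\in\mathcal N$ have label $y$, and let $s\in S$. If $y\in w$, type $(w,s)$ buys $\star$ when $s<10/p_\star$ and buys nothing otherwise. If $y\notin w$, it buys a control that depends only on $w$ and $y$.*

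*Proof.* (a) Let $u(s)=\max_j(v_j^w-sp_j)$, including option $0$, and let $j(s)$ be the choice of $v^w$ at $sp$. Then $u'(s)=-p_{j(s)}$ almost everywhere. The revenue is therefore

$$\tfrac12p_{j(1/2)}+\int_{1/2}^3p_{j(s)}\,ds=\tfrac12p_{j(1/2)}+u(\tfrac12)-u(3)=v^w_{j(1/2)}-u(3)\le10 .$$

On $Q$ we have $u(3)=0$. Also $j(1/2)=\star$, since $\star$ gives surplus at least $5$ while every control has value at most $4.25$.

(b) At the control prices $3+y_i$ and $2-y_i$, the surpluses of $v^w$ from the controls are $a_i-y_i+o_{i^+}$ and $y_i-b_i+o_{i^-}$. These numbers are at least $1/(4n)\ge25\rho$ away from zero, and at least $1/(8kn)=12.5\rho$ away from one another. They are all negative exactly when $y\in w$.

Passing to the prices $sp$ changes each of them by at most $6\rho$. The surplus from $\star$ satisfies $|10-sp_\star|\le12\rho$. So the signs and the order of the control surpluses are unchanged, and a control with positive surplus beats $\star$. ∎

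For $0\le l\le\ell$, let $[\alpha,\beta]$ be the dyadic interval of length $2^{-l}$ containing $y_i$. Define a measure on windows by

$$W_l(y_i)=\delta_{[0,\alpha]}+\delta_{[\alpha,\beta]}+\delta_{[\beta,1]},$$

where $\delta_x$ denotes a unit point mass. Each coordinate of each label lies in exactly one of these three windows. Let

$$\omega=\sum_{\mathbf l\in\{0,\dots,\ell\}^k}\ \mathbb E_{y\sim\mathrm{Unif}(Y)}\bigotimes_iW_{l_i}(y_i).$$

This measure on boxes has mass $(3(\ell+1))^k$. Let $\bar\omega$ be its normalization. The base population is

$$\mu_0=\mu_{\rm pen}+\bar\omega\otimes\mathrm{Leb}[0,3].$$

Its mass lies between $1$ and $C$. By Lemmas 5 and 6(a), its revenue $R_0$ attains its maximum $R^*$ on all of $Q$, and $R_0\le R^*-c/n^2$ outside $\mathcal N$.

### C.3 The Perturbations

Divide $S$ into $K$ equal half-open intervals. A *hypothesis* is a pair $h=(y,I)$, where $y\in Y$ and $I$ is one of these intervals. There are $K^2$ hypotheses.

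Fix $h$. For $0\le r\le L$, let $U_r$ be the uniform distribution on the dyadic subinterval of $S$ of length $2^{-r}\rho$ that contains $I$. Write

$$\partial W_l=W_l-W_{l-1},\qquad \partial U_r=U_r-U_{r-1},\qquad\text{with } W_{-1}=U_{-1}=0 .$$

Define signed measures on types by

$$\Theta_{\mathbf l,r}=\bigotimes_i\partial W_{l_i}(y_i)\otimes\partial U_r .$$

Call $(\mathbf l,r)$ *high* if $|\mathbf l|+r>L$, where $|\mathbf l|=\sum_i l_i$, and *low* otherwise. Since $|\mathbf l|\le L$ and $r\le L$, every high index has $r\ge1$ and some $l_i\ge1$.

Let $w_y$ be the box with windows $[y_i-\frac1{2n},y_i+\frac1{2n}]$. Set

$$\nu_h=\delta_{w_y}\otimes(\delta_{\min I}-U_L),\qquad\Delta_h=\nu_h+\sum_{\text{high}}\Theta_{\mathbf l,r},$$

$$M=2\cdot6^k(L+1)^{k+1}(\ell+1)^k,\qquad\varepsilon=\frac{\rho}{MK},\qquad\mu_h=\mu_0+\varepsilon\Delta_h .$$

**Lemma 7.** *The measure $\Delta_h$ has total mass zero and total variation at most $M$. Moreover, $\mu_h\ge\mu_{\rm pen}$.*

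*Proof.* The mass is zero because $\nu_h$ has mass zero, as does $\partial U_r$ for $r\ge1$. There are at most $(L+1)^{k+1}$ indices, and each $\Theta_{\mathbf l,r}$ has total variation at most $2\cdot6^k$. This gives the second claim.

Summing $\Theta_{\mathbf l,r}$ over all indices telescopes to $\bigotimes_iW_\ell(y_i)\otimes U_L$, which dominates $\delta_{w_y}\otimes U_L$. Hence

$$\Delta_h\ge-\sum_{\text{low}}\Theta_{\mathbf l,r}.$$

Each low term is a signed sum of at most $2^{k+1}$ measures $\bigotimes_iW_{l_i'}(y_i)\otimes U_{r'}$ with $|\mathbf l'|+r'\le L$. We have $\bigotimes_iW_{l'_i}(y_i)\le2^{|\mathbf l'|}\omega$ and $U_{r'}\le2^{r'}\rho^{-1}\mathrm{Leb}$. Therefore

$$\Delta_h\ge-MK\rho^{-1}\,\bar\omega\otimes\mathrm{Leb}[0,3],$$

and the choice of $\varepsilon$ gives $\mu_h\ge\mu_{\rm pen}$. ∎

Let $\chi_p(w,s)\in\{0,1\}^{d+1}$ indicate the choice of type $(w,s)$ at $p$. Call a signed measure *visible at $p$* if the integral of $\chi_p$ against it is nonzero. Let $\mathcal N_h$ be the set of $p\in\mathcal N$ with label $y$ and with $10/p_\star$ in the interior of $I$. These sets are pairwise disjoint.

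**Lemma 8.** *For $p\in\mathcal N$, we have $\int\chi_p\,d\Delta_h=\int\chi_p\,d\nu_h$, and this vanishes unless $p\in\mathcal N_h$. If $\sigma$ is the midpoint of $I$, then at $q(y,\sigma)$ the measure $\Delta_h$ moves mass $1/2$ from option $0$ to $\star$.*

*Proof.* Let $y'$ be the label of $p$, and consider a high term. We apply Lemma 6(b).

The indicator of buying a given control does not depend on $s\in S$. It integrates to zero against $\partial U_r$, since $r\ge1$.

The indicators of $\star$ and of option $0$ are functions of $s$ multiplied by $\prod_i\mathbf 1\{y_i'\in[a_i,b_i]\}$. The $i$-th factor integrates to one against every $W_l(y_i)$. So it integrates to zero against $\partial W_{l_i}(y_i)$ for a coordinate with $l_i\ge1$.

Thus all high terms are invisible. For $\nu_h$, the choice of $(w_y,s)$ is constant on $I$ unless $y'=y$ and $10/p_\star$ is interior to $I$. At the midpoint, the type $s=\min I$ buys $\star$, while only half of $U_L$ does. ∎

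**Lemma 9.** *For every $p\in[0,20]^d$, the measure $\Delta_h$ is visible at $p$ for at most a $CMn/K$ fraction of the hypotheses.*

*Proof.* Draw $y$ and $I$ independently and uniformly. We bound the probability that $\Theta_{\mathbf l,r}$ is visible through two necessary conditions.

*A condition on $y$.* Suppose $\mathbf l\ne0$. For each $i$ with $l_i\ge1$, let $J_i$ be the closed dyadic interval of length $2^{1-l_i}$ containing $y_i$. A dyadic interval shares an endpoint with its parent. So $\partial W_{l_i}(y_i)$ is a sum of three differences of windows, each of which is zero or moves a single endpoint within $J_i$.

Expand the tensor product into mixed differences. Each nonzero one toggles the value of one control $j_i\in\{i^+,i^-\}$ for every such $i$. At prices $sp$, the surplus from $j_i$ stays within the interval

$$\pm J_i+\zeta_{j_i}-(s-1)p_{j_i}.$$

Here the sign is that of the control, and $\zeta_j$ depends only on $j$ and $p$.

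If two of these intervals are disjoint, the lower control is never chosen. Its value then does not affect the choice, and the mixed difference of $\chi_p(\cdot,s)$ is zero. Pairwise intersecting intervals have a common point. So visibility requires that, for some $s\in S$ and some choice of signs, all these intervals have a common point.

Since $(s-1)p_j\le20\rho\le1/(5n)$, some multiple $t$ of $1/n$ then lies within $1/n$ of every $\pm J_i+\zeta_{j_i}$. There are at most $2^k$ choices of signs and, as $J_i\subseteq[0,1]$, at most $n+3$ possible values of $t$ for each. Given these, at most three of the $2^{l_i-1}$ candidates for $J_i$ qualify, because $|J_i|\ge2/n$. The condition therefore has probability at most $Cn2^{-|\mathbf l|}$.

*A condition on $I$.* For a fixed box, the set of $s\in S$ at which a given option is chosen is an intersection of half-lines. So the choice has at most $d$ breakpoints in $S$. Given $y$, the term $\Theta_{\mathbf l,r}$ involves at most $6^k$ boxes. If $r\ge1$, visibility requires one of their breakpoints to lie in the closed support of $U_{r-1}$. Given $y$, this has probability at most $C2^{-r}$.

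A high term is thus visible with probability at most $Cn2^{-|\mathbf l|-r}\le Cn/K$, and there are at most $M$ such terms. Finally, $\nu_h$ is visible only if the closure of $I$ contains a breakpoint of $w_y$, which has probability at most $2d/K$. ∎

### C.4 Proof of Theorem 4

By Lemma 7, each $\mu_h$ is a nonnegative measure with the same mass as $\mu_0$. Normalizing changes revenues and choice probabilities by a common factor between $c$ and $1$.

*Cost of missing the bump.* Let $R_h$ be the revenue of $\mu_h$. By Lemma 8, $\max R_h\ge R^*+4\varepsilon$, while $R_h=R_0\le R^*$ on $\mathcal N\setminus\mathcal N_h$. Outside $\mathcal N$,

$$R_h\le R^*-c/n^2+20\varepsilon M\le R^*$$

for large $n$, because $\varepsilon M=\rho/K\le n^{-3}$. Hence under $\mu_h$, every round with prices outside $\mathcal N_h$ incurs regret at least $c\varepsilon$.

*Information per round.* By Lemmas 5(b) and 7, every option has probability at least $c$ under $\mu_0$ and under $\mu_h$. The only exception is a product priced at $20$, which has probability zero under both. Bounding KL divergence by $\chi^2$-divergence, the divergence between the two choice distributions at $p$ is at most

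$$C\varepsilon^2\Big\|\int\chi_p\,d\Delta_h\Big\|_1^2 .$$

Average this over $h$.

- If $p\in\mathcal N$, Lemma 8 gives at most $C\varepsilon^2/K^2\le C/(n^2K^4)$.
- If $p\notin\mathcal N$, Lemmas 7 and 9 give at most $C\varepsilon^2M^3n/K\le CM/(nK^3)$.

*The trade-off.* Fix a policy. Let $\mathbb P_0$ and $\mathbb P_h$ be the laws of its history under $\mu_0$ and $\mu_h$. Let $X$ be the expected number of rounds with prices outside $\mathcal N$ under $\mathbb P_0$. By the chain rule, and since $T<2^{4k}K^4$,

$$\frac1{K^2}\sum_h\mathrm{KL}(\mathbb P_0\,\|\,\mathbb P_h)\le\frac C{n^2}+\frac{CMX}{nK^3}.$$

If the right side exceeds $1/8$, then for large $n$ we have $X\ge cnK^3/M$. The regret under $\mu_0$ is then at least $cX/n^2\ge cK^3/(Mn)$.

Otherwise, Pinsker's and Jensen's inequalities bound the average total variation distance between $\mathbb P_0$ and $\mathbb P_h$ by $1/4$. The sets $\mathcal N_h$ are disjoint, so under $\mathbb P_0$ the expected fraction of rounds in $\mathcal N_h$ averages to at most $1/K^2$. Hence for some $h$, this fraction under $\mathbb P_h$ is at most $1/K^2+1/4\le1/2$. The regret under $\mu_h$ is then at least $c\varepsilon T\ge cK^3/(Mn)$.

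In both cases the regret is at least $c\,n^{3k-1}/M$. Since $n\ge T^{1/(4k)}/2$ and $M\le C(\log T)^{2k+1}$, the theorem follows. ∎
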